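\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\newtheorem{coralph}[thmalph]{Corollary}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
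\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Reducibility of degenerate principal series of $G_{2(2)}$]
{A short proof of the reducibility criterion for the Heisenberg degenerate
principal series of $G_{2(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frahm, van Haastrecht, Weiske and Zhang recently determined which characters
of the Heisenberg parabolic subgroup of $G_{2(2)}$ induce reducible
representations. We give a short proof of their theorem, for the spherical and
the non-spherical series at once. The main difficulty, that the
$K$-multiplicities are unbounded, is removed by a single $2\times2$
determinant. The same method recovers their results on complementary series,
ladder representations and quaternionic discrete series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a semisimple Lie group with maximal compact subgroup $K$. A
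degenerate principal series of $G$ can be analyzed by following the Lie algebra
as it moves vectors from one $K$-type to the next. If every $K$-type occurs
once, these transitions are numbers, and their zeros reveal the submodules. For
Heisenberg parabolic subgroups the multiplicities are usually unbounded, and
the transitions are matrices of arbitrary size.

Zhang \cite{Zha22,Zha23} carried out the analysis for Hermitian groups and for
a number of quaternionic and split exceptional groups. The split group
$G_{2(2)}$ was settled by Frahm, van Haastrecht, Weiske and Zhang
\cite{FHWZ26}, who control the transitions by constructing a special basis in
every multiplicity space.

The purpose of this paper is to prove their main theorem without such bases.
All four statements below are from \cite{FHWZ26}. Our contribution is the
proofs, which use no result of that paper.

\subsection*{Statement of the results}

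Let $G=G_{2(2)}$, let $P=MAN$ be its Heisenberg parabolic subgroup, and let
$\sgn$ be the non-trivial character of $M/M_0\cong\ZZ/2\ZZ$. We have
$A=\exp(\RR E)$, where $E$ is the coroot of the highest root. With
$\chi_s(e^{\tau E})=e^{2s\tau}$, put
\[
\pi_{\eps,s}=\Ind_P^G(\sgn^\eps\otimes\chi_s\otimes1)
\qquad(\eps\in\{0,1\},\ s\in\CC).
\]
The induction is unnormalized, so the unitary axis is
$\operatorname{Re}s=\frac32$. The main theorem is the following.

\begin{thmalph}[see Propositions~\ref{prop:irred} and \ref{prop:red}]\label{A}
The set of $s\in\CC$ for which $\pi_{\eps,s}$ is reducible equals
$\Sigma_\eps$, where
\begin{align*}
\Sigma_0&=\ZZ\cup(2+\tfrac23\ZZ_{\geq0})\cup(1-\tfrac23\ZZ_{\geq0}),\\
\Sigma_1&=\ZZ\cup(\tfrac73+\tfrac23\ZZ_{\geq0})\cup(\tfrac23-\tfrac23\ZZ_{\geq0}).
\end{align*}
\end{thmalph}

Its proof ends with Section~\ref{sec:red}. Section~\ref{sec:KS} is a supplement
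in which the other three statements are derived by the same method. Let
$A(\eps,s):\pi_{\eps,s}\to\pi_{\eps,3-s}$ be the Knapp--Stein operator,
normalized to be the identity on the trivial $K$-type if $\eps=0$, and on the
$K$-type called $(2,0)$ below if $\eps=1$.

\begin{coralph}[see Section~\ref{sec:compl}]\label{B}
For either $\eps$, the real $s$ for which $\pi_{\eps,s}$ is irreducible and
unitarizable form the interval $(1,2)$.
\end{coralph}

Kable \cite[Theorems 4.8 and 4.10]{Kab12} exhibited an irreducible
subrepresentation of $\pi_{1,2/3}$, the ladder (or minimal) representation, and
one of $\pi_{0,1/3}$, the double ladder representation.

\begin{thmalph}[see Section~\ref{sec:sub}]\label{C}
These two subrepresentations are the kernels of the residues of $A(1,s)$ at
$s=\frac23$ and of $A(0,s)$ at $s=\frac13$, respectively.
\end{thmalph}

Let $\pi_k^{\GW}$ denote the quaternionic discrete series ($k\geq5$) and its
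limit ($k=4$), as constructed by Gross and Wallach \cite{GW96}.

\begin{thmalph}[see Section~\ref{sec:qds}]\label{D}
Let $k\geq4$ be even, $s=\frac k2$ and $\eps\equiv s+1\pmod 2$. If $k=4$, then
$\pi_k^{\GW}\cong\ker A(\eps,s)$. If $k\geq6$, then $\pi_k^{\GW}$ is isomorphic
to the second level of the Jantzen filtration of $\pi_{\eps,s}$.
\end{thmalph}

\subsection*{Method of proof}

The $K$-types are indexed by pairs $(n,m)$ of non-negative integers. In
\cite{FHWZ26}, irreducibility is proved by generating every multiplicity space
from the bottom. This requires $s$-dependent bases whose coefficients are
quotients of Gamma functions, six transition identities for these bases, and an
induction with four cases.

We argue from the other end. In a non-zero submodule, choose a $K$-type with
$n$ minimal. The corresponding vector of the multiplicity space is killed by
the two transitions to $(n-3,m\pm1)$. Taken together, these two conditions
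split into $2\times2$ linear systems, which up to sign all have the same
determinant
\[
(m+1)\Bigl(s+\frac{m-n}2\Bigr)\Bigl(s-1-\frac{m+n}2\Bigr)
\]
(Lemma~\ref{lem:key}). For $s\notin\ZZ$ this forces the $K$-type to have
multiplicity one. What remains of Theorem~\ref{A}, in both directions, follows
from seven scalar transitions, each found by differentiating a monomial
(Lemma~\ref{lem:seven}).

\subsection*{Other related works}

The description of $\pi_{\eps,s}$ by matrix coefficients and a first formula for
the Lie algebra action are due to Kable \cite{Kab12}. The decomposition of this
action by transvectants (Rankin--Cohen brackets) is from \cite{FHWZ26}, and our
Proposition~\ref{prop:action} is, up to normalization, a closed form of the
tables in \cite[Proposition 2.1]{FHWZ26}. We derive it with the spectrum
generating operator of Branson, \'Olafsson and \O rsted \cite{BOO96}. We also
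follow \cite{FHWZ26} in the use of duality, and in testing the Knapp--Stein
operator on multiplicity-one $K$-types to detect reducibility. Van Haastrecht
\cite{vH26} has since applied that test to $\mathrm{SL}(n+2,\RR)$. Studying a
module through an extremal $K$-type is a classical idea; see
\cite{Sch75,Vog79}.

\section{Preliminaries}

This section collects the standard facts that we use. Throughout,
$\tilde s=3-s$, and all congruences are modulo $2$.

\subsection{The Heisenberg parabolic subalgebra}

Let $\fg=\fk\oplus\fp$ be the split real Lie algebra of type $G_2$, with Cartan
involution $\theta$ and adjoint group $G$. Let $(X,E,-\theta X)$ be an
$\mathfrak{sl}_2$-triple for the highest root of a Cartan subalgebra contained
in $\fp$. The eigenspaces of $\ad E$ for the eigenvalues $0,1,2$ are
$\fm\oplus\fa$, $\fn_1$ and $\fn_2$. Here $\fm\cong\mathfrak{sl}(2,\RR)$,
$\fa=\RR E$, $\dim\fn_1=4$, $\fn_2=\RR X$ and $\fn=\fn_1\oplus\fn_2$. The
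stabilizer $L=M\cap K$ of $E$ in $K$ has two components, and its identity
component $L_0=M_0\cap K$ is a circle with Lie algebra $\fl$.

Let $\Gamma_n$ be the irreducible $\SU(2)$-module of dimension $n+1$. Then
\[
K\cong(\SU(2)\times\SU(2))/\{\pm(1,1)\},\qquad
\fp_\CC\cong\Gamma_3\boxtimes\Gamma_1,
\]
where the first factor belongs to a short root and the second to a long root.
Let $U$ and $V$ be the matrix $\sqrt{-1}\operatorname{diag}(1,-1)$ in the first
and the second summand of $\fk$. The isomorphism can be chosen so that
\[
Z:=X+\theta X=\tfrac12(U+V),\qquad \fl=\RR(U-3V);
\]
see \cite[pp.~100--101]{Kab12}. Let $B$ be the multiple of the Killing form with
$B(E,E)=1$, and give $\fg$ the inner product $-B(\cdot,\theta\,\cdot)$.
Comparing lengths of coroots gives $|U|^2=3$ and $|V|^2=1$, hence $|Z|=1$.

\subsection{Induced representations}

The representation $\pi_{\eps,s}$ is irreducible exactly when its
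$(\fg_\CC,K)$-module $I(\eps,s)$ is. This module consists of the smooth, left
$K$-finite functions $F$ on $G$ with
\[
F(gme^{\tau E}n)=\sgn(m)^\eps e^{-2s\tau}F(g)
\qquad(m\in M,\ \tau\in\RR,\ n\in N).
\]
Restriction to $K$ identifies it with a space that does not depend on $s$. We
need two general properties of parabolic induction.
\begin{enumerate}
\item[(P1)] The pairing $\int_KF_1F_2\,dk$ of $I(\eps,s)$ with
$I(\eps,\tilde s)$ is invariant and non-degenerate. In particular, if one of
the two modules is irreducible, so is the other.
\item[(P2)] There is a family of intertwining operators
$A(\eps,s):I(\eps,s)\to I(\eps,\tilde s)$ which is not identically zero and is
meromorphic in $s\in\CC$, the order of each pole being bounded independently of
the $K$-type \cite{KS80,VW90}. Its leading Laurent coefficient at any $s$ is a
non-zero homomorphism $I(\eps,s)\to I(\eps,\tilde s)$.
\end{enumerate}

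\subsection{$K$-types}

Let $x,y$ and $u,v$ be the standard bases of the defining representations of
the two factors $\SU(2)$. For $n\equiv m$ we realize the $K$-type
$(n,m)=\Gamma_n\boxtimes\Gamma_m$ on the space $R_{n,m}$ of polynomials that
are homogeneous of degree $n$ in $x,y$ and of degree $m$ in $u,v$. The
$L_0$-invariants are spanned by the monomials
\begin{equation}\label{eq:monomials}
x^ay^bu^cv^d\qquad\text{with}\quad a-b=3(c-d),
\end{equation}
and $Z$ acts on them as $2\sqrt{-1}\,h$, where $h=u\partial_u-v\partial_v$. Put
\[
p=xy,\qquad q=uv,\qquad e_\pm=x^3u\pm y^3v.
\]
The vector $E\in\fp_\CC\cong R_{3,1}$ is $L_0$-invariant and real, so it is a
combination of $x^3u$ and $y^3v$ with coefficients of equal modulus. After
conjugating by the diagonal torus and rescaling the isomorphism, we may assume
that $E=e_+$. The element $w:(x,y,u,v)\mapsto(y,-x,v,-u)$ of $K$ satisfies
\[
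wp=-p,\qquad wq=-q,\qquad we_\pm=\pm e_\pm.
\]
Hence $L=L_0\cup wL_0$ and $\sgn(w)=-1$.

Let $H^\eps_{n,m}$ be the space of $L_0$-invariant $f\in R_{n,m}$ with
$wf=(-1)^\eps f$. For such $f$ write
\[
\psi_{\xi,f}(k)=\xi(kf)\quad(k\in K,\ \xi\in R_{n,m}^*),\qquad
[f]=\{\psi_{\xi,f}:\xi\in R_{n,m}^*\}.
\]
All $K$-types are self-dual. By the Peter--Weyl theorem, the irreducible
$K$-submodules of $I(\eps,s)$ of type $(n,m)$ are therefore the spaces $[f]$
with $0\neq f\in H^\eps_{n,m}$, and the multiplicity of $(n,m)$ is
$\dim H^\eps_{n,m}$. Moreover, the pairing (P1) is non-degenerate on every
isotypic component.

\section{The action of $\fp_\CC$}

We express the transitions between $K$-types as differential operators on
polynomials. Then we evaluate seven of them and prove the determinant lemma.

\subsection{A general formula}

Put $\kappa(n,m)=\frac1{12}n(n+2)+\frac14m(m+2)$. For $0\leq l\leq3$ and
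$0\leq l'\leq1$ let
\[
(n',m')=(n+3-2l,\ m+1-2l'),\qquad t_{ll'}=s-1+\kappa(n',m')-\kappa(n,m).
\]
Explicitly,
\begin{equation}\label{eq:t}
\begin{aligned}
t_{00}&=s+\tfrac m2+\tfrac{n+2}2,&\qquad t_{10}&=s+\tfrac m2+\tfrac n6,\\
t_{20}&=s+\tfrac m2-\tfrac{n+2}6,&\qquad t_{30}&=s+\tfrac m2-\tfrac n2,
\end{aligned}
\qquad\quad t_{l1}=t_{l0}-(m+1).
\end{equation}
For $f\in H^\eps_{n,m}$ define
\begin{equation}\label{eq:T}
T_{ll'}f=(t_{ll'}-h)\bigl(x^{3-l}u^{1-l'}\partial_y^l\partial_v^{l'}f\bigr)
+(-1)^{l+l'}(t_{ll'}+h)\bigl(y^{3-l}v^{1-l'}\partial_x^l\partial_u^{l'}f\bigr).
\end{equation}
This vanishes if $l>n$ or $l'>m$, and such indices are omitted from the sums
below.

\begin{proposition}\label{prop:action}
Let $f\in H^\eps_{n,m}$. An element $Y\in\fp_\CC$ acts in $I(\eps,s)$ by
\[
d\pi_{\eps,s}(Y)\psi_{\xi,f}=\sum_{l,l'}\psi_{\xi_{ll'},\,T_{ll'}f},
\]
where $\xi_{ll'}\in R^*_{n',m'}$ depends only on $Y$ and $\xi$. The span
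$\fp_\CC[f]$ of all these vectors is $\bigoplus_{l,l'}[T_{ll'}f]$. In
particular, $T_{ll'}f\in H^\eps_{n',m'}$, and a submodule containing $[f]$
contains every $[T_{ll'}f]$.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_4$ be an orthogonal basis of $\fn_1$ with $|X_j|=|X|$, and let
$X_5=X$. Put $Z_j=X_j+\theta X_j$ and $W_j=X_j-\theta X_j$. The $Z_j$ and the
$W_j$ are orthonormal bases of the orthogonal complements of $\fl$ in $\fk$ and
of $(\fm\cap\fp)\oplus\fa$ in $\fp$. We have $[E,Z_j]=d_jW_j$, where
$d_1=\dots=d_4=1$ and $d_5=2$.

In this proof, elements of $\fg$ written in front of a function denote right
derivatives. For $F\in I(\eps,s)$ we have $\fm F=0$ and $EF=-2sF$. Also
$W_jF=-Z_jF$, because $W_j+Z_j\in\fn$. The function $\omega(k)=B(Y,kE)$
satisfies $(Z_j\omega)(k)=-d_jB(Y,kW_j)$. Now
$(d\pi_{\eps,s}(Y)F)(k)=-((k^{-1}Y)F)(k)$, and expanding $k^{-1}Y$ in terms of
$E$, the $W_j$ and $\fm\cap\fp$ gives, on $K$,
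\[
d\pi_{\eps,s}(Y)F=2s\,\omega F-\sum_jd_j^{-1}(Z_j\omega)(Z_jF).
\]
As in \cite{BOO96}, put $D=-\frac14\sum_jd_j^{-1}Z_j^2$. By the product rule,
\begin{equation}\label{eq:commutator}
\tfrac12\,d\pi_{\eps,s}(Y)F=s\,\omega F+D(\omega F)-\omega\,DF-(D\omega)F.
\end{equation}
On $L_0$-invariant vectors $D=\frac14\Omega+\frac18Z^2$, where the Casimir
element $\Omega$ of $\fk$ acts on $R_{n,m}$ by $\frac13n(n+2)+m(m+2)$. Thus
$D=\kappa(n,m)-\frac12h^2$ on the $L_0$-invariants in $R_{n,m}$. In particular
$DE=\frac32E$, that is, $D\omega=\frac32\omega$. For $F=\psi_{\xi,f}$, the
function \eqref{eq:commutator} is therefore
\[
k\mapsto\bigl(B(Y,\cdot)\otimes\xi\bigr)(k\Phi),\qquad
\Phi=(D+s-\tfrac32)(E\otimes f)-E\otimes Df\ \in\ R_{3,1}\otimes R_{n,m}.
\]

The Clebsch--Gordan isomorphism
$R_{3,1}\otimes R_{n,m}\cong\bigoplus_{l,l'}R_{n',m'}$ is given by the
transvectants. Its component $(l,l')$ applies
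\[
\tfrac{(3-l)!}{3!}\,(\partial_x\otimes\partial_y-\partial_y\otimes\partial_x)^l
(\partial_u\otimes\partial_v-\partial_v\otimes\partial_u)^{l'}
\]
and then multiplies the two tensor factors. It sends $E\otimes f$ to
\[
x^{3-l}u^{1-l'}\partial_y^l\partial_v^{l'}f
+(-1)^{l+l'}y^{3-l}v^{1-l'}\partial_x^l\partial_u^{l'}f.
\]
A monomial of $f$ with $h$-eigenvalue $\lambda$ contributes to these two terms
monomials with eigenvalue $\lambda'=\lambda\pm1$. In the image of $\Phi$ they
are multiplied by
\[
s-\tfrac32+\kappa(n',m')-\kappa(n,m)-\tfrac12(\lambda'^2-\lambda^2)
=t_{ll'}\mp\lambda'.
\]
So the components of $\Phi$ are the $T_{ll'}f$, which proves the formula. The
claim about the span holds because the functionals $B(Y,\cdot)\otimes\xi$ span
the dual of $R_{3,1}\otimes R_{n,m}$.
\end{proof}

\subsection{Action on multiplicity-one $K$-types}

\begin{lemma}\label{lem:seven}
For integers $r\geq0$ and $j\geq1$,
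\begin{align*}
T_{31}(e_+q^r)&=12(r+1)(s-r-3)\,q^r,\tag{a}\\
T_{11}(pq^{r+1})&=(r+1)(s-r-\tfrac83)\,e_+q^r,\tag{b}\\
T_{21}(e_-q^r)&=-12(r+1)(s-r-\tfrac73)\,pq^r,\tag{c}\\
T_{01}(q^{r+1})&=(r+1)(s-r-2)\,e_-q^r,\tag{d}\\
T_{20}(p^2q^r)&=2(s+r-2)\,e_+q^r,\tag{e}\\
T_{10}(p^j)&=j(s-1+\tfrac j3)\,e_-p^{j-1},\tag{f}\\
T_{01}(pq^j)&=j(s-j)\,e_-pq^{j-1}.\tag{g}
\end{align*}
\end{lemma}

\begin{proof}
In (a) and (c) we have $(n,m)=(3,2r+1)$, so $t_{31}=s-r-3$ and
$t_{21}=s-r-\frac73$ by \eqref{eq:t}. Here $h$ kills both brackets in
\eqref{eq:T}. Each of the two terms equals $6(r+1)t_{31}q^r$ in (a), and
$-6(r+1)t_{21}pq^r$ in (c).

In the other five cases $hf=0$. The brackets then have $h$-eigenvalues $1$ and
$-1$, so both factors $t_{ll'}\mp h$ become $t_{ll'}-1$. The data are as
follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 &(n,m)&t_{ll'}&\text{first bracket}\\ \hline
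\text{(b)}&(2,2r+2)&s-r-\frac53&(r+1)\,x^3u\,q^r\\
\text{(d)}&(0,2r+2)&s-r-1&(r+1)\,x^3u\,q^r\\
\text{(e)}&(4,2r)&s+r-1&2\,x^3u\,q^r\\
\text{(f)}&(2j,0)&s+\frac j3&j\,x^3u\,p^{j-1}\\
\text{(g)}&(2,2j)&s-j+1&j\,x^3u\,pq^{j-1}
\end{array}
\]
The second bracket is obtained by replacing the factor $x^3u$ with $y^3v$.
\end{proof}

By \eqref{eq:monomials}, the $L_0$-invariants with $n\leq3$ are spanned by the
polynomials $q^r$, $pq^r$ and $e_\pm q^r$. Hence, for each $m\geq0$, exactly one
$K$-type $(n,m)$ with $n\leq3$ occurs in $I(\eps,s)$, and it occurs once. We
call it $[f_m]$, and define $f_m$ and a number $s_m$ by the table
\begin{equation}\label{eq:chain}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
 &f_{2r}&f_{2r+1}&s_{2r}&s_{2r+1}\\ \hline
r\equiv\eps&q^r&e_+q^r&r+3&r+\frac83\\
r\not\equiv\eps&pq^r&e_-q^r&r+\frac73&r+2
\end{array}
\end{equation}
All $s_m$ lie in $\Sigma_\eps\cap[2,\infty)$. Formulas (a)--(d) say that, for a
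suitable $(l,l')$,
\begin{equation}\label{eq:down}
T_{ll'}f_{m+1}=c_m(s-s_m)f_m\qquad\text{with a constant }c_m\neq0.
\end{equation}

\subsection{Action on higher multiplicity $K$-types}

The next lemma is the only information about general $K$-types that
Theorem~\ref{A} requires.

\begin{lemma}\label{lem:key}
Let $f\in H^\eps_{n,m}$ and $0\leq l\leq3$. If $T_{l0}f=T_{l1}f=0$ and
$t_{l0}t_{l1}\neq0$, then $\partial_x^lf=\partial_y^lf=0$.
\end{lemma}

\begin{proof}
Put $t=t_{l0}$, $t'=t_{l1}$, $g_+=x^{3-l}\partial_y^lf$ and
$g_-=(-1)^ly^{3-l}\partial_x^lf$. The two equations read
\[
(t-h)(ug_+)+(t+h)(vg_-)=0,\qquad
(t'-h)\partial_vg_+-(t'+h)\partial_ug_-=0.
\]
Fix $i,j\geq0$ with $i+j=m+1$, and put $\lambda=i-j$. Let $\gamma_+\in\CC[x,y]$
be the coefficient of $u^{i-1}v^j$ in $g_+$, and $\gamma_-$ that of
$u^iv^{j-1}$ in $g_-$. A coefficient with a negative exponent is zero.
Extracting $u^iv^j$ from the first equation and $u^{i-1}v^{j-1}$ from the
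second gives
\begin{equation}\label{eq:system}
\begin{aligned}
(t-\lambda)\gamma_++(t+\lambda)\gamma_-&=0,\\
j(t'-\lambda)\gamma_+-i(t'+\lambda)\gamma_-&=0.
\end{aligned}
\end{equation}
(If $ij=0$, the second line holds because both of its terms vanish.) Since
$t-t'=m+1=i+j$, the determinant of this system is, up to sign,
\begin{align*}
i(t-\lambda)(t'+\lambda)+j(t+\lambda)(t'-\lambda)
&=(i+j)(tt'-\lambda^2)+\lambda^2(t-t')\\
&=(m+1)\,tt'\neq0.
\end{align*}
So $\gamma_\pm=0$. Every coefficient of $g_\pm$ arises from some pair $(i,j)$,
hence $g_\pm=0$.
\end{proof}

\section{Reducibility}\label{sec:red}

We can now prove Theorem~\ref{A}. Observe that $\Sigma_\eps$ is stable under
$s\mapsto\tilde s$.

\begin{proposition}\label{prop:irred}
If $s\notin\Sigma_\eps$, then $I(\eps,s)$ is irreducible.
\end{proposition}

\begin{proof}
Let $J$ be a non-zero submodule. Choose $0\neq f\in H^\eps_{n,m}$ with
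$[f]\subseteq J$ and $n$ minimal. By Proposition~\ref{prop:action},
$T_{ll'}f=0$ for $l=2,3$. The numbers $t_{30}$ and $t_{31}$ lie in $s+\ZZ$, so
they are non-zero, and Lemma~\ref{lem:key} gives
$\partial_x^3f=\partial_y^3f=0$. Every monomial \eqref{eq:monomials} of $f$
thus has $a,b\leq2$, which forces $a=b$ and $c=d$. So $f$ is a multiple of
$q^r$, $pq^r$ or $p^2q^r$, where $m=2r$. The last case contradicts $T_{20}f=0$,
by Lemma~\ref{lem:seven}(e). Hence $J$ contains $[f_m]$. As $s$ differs from
all $s_i$, repeated use of \eqref{eq:down} shows that $J$ contains $[f_0]$.

The same argument applies to $I(\eps,\tilde s)$. If $J$ were proper, its
annihilator in $I(\eps,\tilde s)$ would be a non-zero submodule, so it would
contain $[f_0]$ too. This is impossible, because the pairing (P1) is
non-degenerate on the isotypic component $[f_0]$.
\end{proof}

\begin{proposition}\label{prop:red}
If $s\in\Sigma_\eps$, then $I(\eps,s)$ is reducible.
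\end{proposition}

\begin{proof}
If $I(\eps,s)$ were irreducible, (P1) and (P2) would give
$I(\eps,s)\cong I(\eps,\tilde s)$. We show that these modules are not
isomorphic. Interchanging $s$ and $\tilde s$ if necessary, we may assume that
$s<1$ if $s\notin\ZZ$, and that $s\equiv\eps+1$ if $s\in\ZZ$. Then there is an
integer $j\geq1$ such that
\[
s=1-\tfrac j3\ \text{ and }\ j\equiv\eps,\qquad\text{or}\qquad
s=j\ \text{ and }\ j\equiv\eps+1.
\]
(Integers $s\leq0$ fall under the first case, with $j=3-3s$.)

In the first case $H^\eps_{2j,0}=\CC p^j$, so an isomorphism would preserve
$[p^j]$. By Lemma~\ref{lem:seven}(f), however, the $K$-type $(2j+1,1)$ occurs in
$\fp_\CC[p^j]$ for the parameter $\tilde s$ and not for the parameter $s$. In
the second case $H^\eps_{2,2j}=\CC pq^j$, and Lemma~\ref{lem:seven}(g) gives
the same contradiction with $[pq^j]$ and the $K$-type $(5,2j-1)$.
\end{proof}

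This completes the proof of Theorem~\ref{A}.

\section{Knapp--Stein operators, unitarity and subrepresentations}\label{sec:KS}

For the remaining statements we fix $\eps$ and write $A(z)=A(\eps,z)$. Its
poles are already visible on the chain \eqref{eq:chain}, so we never have to
compute it on a $K$-type of higher multiplicity.

\subsection{The intertwining property}

The operator $A(z)$ acts on a multiplicity-one $K$-type $[f]$ by a scalar
$\mu_f(z)$, and we abbreviate $\mu_m=\mu_{f_m}$. By Theorem~\ref{A} it is
invertible for generic $z$, so we may normalize it by $\mu_0=1$. Schur's lemma
then gives $A(\tilde z)A(z)=1$. Suppose that $[f]$ and $[g]$ have multiplicity
one and that $T_{ll'}f=c(z-z_0)g$ for the parameter $z$, with a constant
$c\neq0$. By Proposition~\ref{prop:action},
\begin{equation}\label{eq:ratio}
(z-z_0)\mu_g(z)=(\tilde z-z_0)\mu_f(z).
\end{equation}
Applied to \eqref{eq:down}, this yields
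\begin{equation}\label{eq:mu}
\mu_m(z)=\prod_{i<m}\frac{z-s_i}{\tilde z-s_i}.
\end{equation}

\begin{lemma}\label{lem:leading}
Suppose that every non-zero submodule of $I(\eps,\tilde s)$ contains $[f_m]$.
Then $A(z)/\mu_m(z)$ is holomorphic at $z=s$, and the image of its value there
is the unique irreducible submodule of $I(\eps,\tilde s)$.
\end{lemma}

\begin{proof}
The annihilator of the submodule of $I(\eps,s)$ generated by $[f_m]$ does not
contain $[f_m]$, so it is zero. Thus $[f_m]$ generates $I(\eps,s)$. The leading
Laurent coefficient of $A(z)$ at $s$ is therefore non-zero on $[f_m]$, and its
image is generated by $[f_m]$. By hypothesis, this image lies in every non-zero
submodule.
\end{proof}

\subsection{Complementary series}\label{sec:compl}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $s\in\RR\setminus\Sigma_\eps$. By Lemma~\ref{lem:leading} with $m=0$, the
family $A$ is holomorphic and invertible at $s$. By Schur's lemma,
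$\int_K(A(s)F_1)\overline{F_2}\,dk$ is the only invariant sesquilinear form on
$I(\eps,s)$ that restricts to the $L^2$-product on $[f_0]$. So it is Hermitian,
and $I(\eps,s)$ is unitarizable exactly when it is positive definite.

The interval $(1,2)$ does not meet $\Sigma_\eps$, and $A(\frac32)=1$. By
continuity on each isotypic component, the form is positive definite on this
interval. Conversely, apply \eqref{eq:ratio} to Lemma~\ref{lem:seven}(g) with
$j=1$ if $\eps=0$ (note that $H^0_{5,1}=\CC e_-p$), and to
Lemma~\ref{lem:seven}(d) with $r=0$ if $\eps=1$. Then $z_0\in\{1,2\}$, and
positivity forces $(s-z_0)(\tilde s-z_0)=(s-1)(2-s)>0$.
\end{proof}

\subsection{Irreducible subrepresentations}\label{sec:sub}

The first step in the proof of Proposition~\ref{prop:irred} extends to the
integers that we need.

\begin{lemma}\label{lem:integers}
Unless $s\in\ZZ_{\geq2}$ and $s\equiv\eps$, every non-zero submodule of
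$I(\eps,s)$ contains some $[f_m]$.
\end{lemma}

\begin{proof}
Choose $f$ with $n$ minimal as before, and suppose that $n\geq4$. If $n=4$, then
$f$ is a multiple of $p^2q^r$ with $r\equiv\eps$, and $s=2-r$ by
Lemma~\ref{lem:seven}(e). Lemma~\ref{lem:key} gives $0=t_{20}t_{21}=-2r$, so
$(\eps,s)=(0,2)$.

If $n\geq5$, every monomial of $f$ has degree at least $3$ in $x$ or in $y$, so
Lemma~\ref{lem:key} gives $t_{20}t_{21}=t_{30}t_{31}=0$. Since
$t_{2l'}-t_{3l'}=\frac{n-1}3$ and $t_{l0}-t_{l1}=m+1$ are positive, we must
have $t_{21}=t_{30}=0$. This means that $n=3m+4$ and $s=m+2$. By
\eqref{eq:monomials} we can write
\[
f=\sum_{c+d=m}\beta_c\,\frac{x^{3c+2}\,y^{3d+2}}{(3c+2)!\,(3d+2)!}\,u^cv^d.
\]
For $l=3$ we have $t'=-(i+j)$, and the second line of \eqref{eq:system} becomes
$ij(\gamma_+-\gamma_-)=0$. Thus $\beta_i=-\beta_{i-1}$ for $1\leq i\leq m$, and
$\beta_m=(-1)^m\beta_0\neq0$. On the other hand, $wf=(-1)^\eps f$ gives
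$\beta_m=(-1)^\eps\beta_0$. Hence $\eps\equiv m\equiv s$.
\end{proof}

If $A$ is holomorphic at $s$, the Jantzen level $I(\eps,s)_\nu$ consists of the
values $F(s)$ of those holomorphic germs $F(z)$, with values in a finite sum of
$K$-types, for which $A(z)F(z)$ is divisible by $(z-s)^\nu$. In particular
$I(\eps,s)_1=\ker A(s)$.

\begin{theorem}\label{thm:socle}
Suppose that $s=s_i$ for exactly $\nu\geq1$ indices $i$, the largest being
$m-1$. Then $I(\eps,s)$ and $I(\eps,\tilde s)$ have unique irreducible
submodules $S$ and $\tilde S$, the family $A$ is holomorphic at $s$, and
$[f_m]\subseteq S=I(\eps,s)_\nu$. If $\nu=1$, then $A$ has a simple pole at
$\tilde s$, and $\tilde S$ is both the kernel of the residue and the image of
$A(s)$.
\end{theorem}

\begin{proof}
By \eqref{eq:chain} we have $\tilde s\leq1$, and $s\equiv\eps+1$ if $s\in\ZZ$.
So Lemma~\ref{lem:integers} applies to both modules. In $I(\eps,\tilde s)$ we
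have $[f_i]\subseteq\fp_\CC[f_{i+1}]$ for all $i$, by \eqref{eq:down}, so every
non-zero submodule contains $[f_0]$. By (P1), the same inclusions give
$[f_{i+1}]\subseteq\fp_\CC[f_i]$ in $I(\eps,s)$ for all $i$. In $I(\eps,s)$ we
also have $[f_i]\subseteq\fp_\CC[f_{i+1}]$ for $i\geq m$. Hence every non-zero
submodule of $I(\eps,s)$ contains $[f_m]$.

By Lemma~\ref{lem:leading} and \eqref{eq:mu}, the families $A(z)$ and
$C(z)=(z-s)^\nu A(\tilde z)$ are holomorphic at $s$, where their images are
$\tilde S$ and $S$. Moreover,
\[
A(z)C(z)=C(z)A(z)=(z-s)^\nu.
\]
So the equation $A(z)F(z)=(z-s)^\nu F_1(z)$ is equivalent to $F(z)=C(z)F_1(z)$,
and $I(\eps,s)_\nu$ is the image of $C(s)$. If $\nu=1$, exchanging the roles of
$A$ and $C$ shows that $\ker C(s)$ is the image of $A(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Apply Theorem~\ref{thm:socle} to $(\eps,s)=(1,\frac73)$ and $(0,\frac83)$, where
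$\nu=1$. Kable's subrepresentations are irreducible, so they equal $\tilde S$.
\end{proof}

\begin{remark}
Every non-integral $s>2$ in $\Sigma_\eps$ appears exactly once in
\eqref{eq:chain}. Theorem~\ref{thm:socle} and (P1) therefore show that
$\pi_{\eps,s}$ has length two for all $s\in\Sigma_\eps\setminus\ZZ$.
\end{remark}

\subsection{Quaternionic discrete series}\label{sec:qds}

From \cite[Proposition 5.7]{GW96} we use that, for $k\geq4$, the representation
$\pi_k^{\GW}$ is irreducible and restricts to $K$ as
$\bigoplus_{j\geq0}\operatorname{Sym}^j(\Gamma_3)\boxtimes\Gamma_{k-2+j}$. We
recognize it by its lowest $K$-type, in the manner of Schmid \cite{Sch75}.

\begin{proof}[Proof of Theorem~\ref{D}]
By \eqref{eq:chain}, we have $s_i=s$ exactly for $i=k-3$ and, if $k\geq6$, for
$i=k-6$. So Theorem~\ref{thm:socle} applies with $m=k-2$, and with $\nu=1$ for
$k=4$ and $\nu=2$ for $k\geq6$. It remains to prove that $S$ is the
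$(\fg_\CC,K)$-module of $\pi_k^{\GW}$.

Both modules are irreducible and contain the $K$-type $\sigma=(0,m)$, which in
$S$ is $[f_m]=[q^{s-1}]$. In both, $\fp_\CC\sigma$ has no component of type
$(3,m-1)$; for $S$ this is Lemma~\ref{lem:seven}(d). Let $Q$ be the quotient of
$U(\fg_\CC)\otimes_{U(\fk_\CC)}\sigma$ by the submodule generated by that
component of $\fp_\CC\otimes\sigma$. Both modules are quotients of $Q$. It
suffices to show that $\sigma$ occurs only once in $Q$, for then $Q$ has a
unique irreducible quotient.

Filter $Q$ by degree, so that $\fp_\CC$ acts commutatively on $\gr Q$. There is
a $K$-equivariant surjection
\[
(\Gamma_3\boxtimes\Gamma_1)^{\otimes j}\otimes
(\Gamma_0\boxtimes\Gamma_1)^{\otimes m}\longrightarrow\gr_jQ.
\]
For $j=1$ it factors through $\Gamma_3\boxtimes\Gamma_{m+1}$, so it is symmetric
in the factors $\Gamma_1$. By commutativity, for any $j$ it is unchanged when
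one of the first $j$ factors $\Gamma_1$ is exchanged with one of the last $m$.
For $j\geq1$ these transpositions generate all permutations of the $j+m$
factors. Hence the second $\SU(2)$ acts on $\gr_jQ$ by copies of
$\Gamma_{m+j}$, and $\sigma$ occurs only in degree zero.
\end{proof}

\end{document}
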